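\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vm}{\mathbf m}
\newcommand{\ve}{\mathbf e_1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathbb D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}

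\title{\bf One-dimensional gas dynamics as a global-in-time limit of the degenerate compressible Navier--Stokes equations in thin channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint vanishing viscosity and thin channel limit of the three-dimensional compressible Navier--Stokes equations with viscosity proportional to the density and adiabatic exponent $1<\gamma<3$. The cross-section is periodic, and its width is at most a fixed, arbitrarily large, multiple of the viscosity. We prove that renormalized $\kappa$-entropy weak solutions converge strongly, along subsequences and on any time interval, to finite-energy weak solutions of the one-dimensional isentropic Euler equations. The data are large, have no symmetry, and may be ill-prepared or contain vacuum. No drag, capillarity or cold pressure is added. Earlier results of this type stop when the Euler solution ceases to be smooth, or concern flows that are symmetric or nearly planar. The main step is to show that the $\kappa$-entropy dissipation controls the production of the one-dimensional weak entropies by transverse motions.
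\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the derivation of one-dimensional gas dynamics from the equations of a viscous three-dimensional flow, past the time at which shocks form. The \emph{primitive system} is
\begin{equation}\label{NS}
\begin{cases}
\p_t\vr+\Div(\vr\vu)=0,\\
\p_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=2\ep\Div(\vr\,\bd\vu),
\end{cases}
\end{equation}
for the density $\vr\ge0$ and the velocity $\vu=(u_1,u_2,u_3)$. Here $\bd\vu$ is the symmetric gradient, $\ep\in(0,1]$ is the kinematic viscosity, and
\[
p(\vr)=\vr^\gamma/\gamma,\qquad 1<\gamma<3.
\]
This range contains the usual polytropic gases and the shallow water law $\gamma=2$. The fluid occupies the channel
\[
\Omega_\ep=(\R/\ell_\ep\Z)\times(\R/L_\ep\Z)^2 .
\]
We write $x=x_1$ for the axial variable and $x'=(x_2,x_3)$ for the transverse ones. The length $\ell_\ep$ is either equal to $1$ or tends to infinity. The width satisfies
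\begin{equation}\label{width}
L_\ep\le\Lambda\ep\qquad\text{for a fixed, arbitrary }\Lambda>0 .
\end{equation}

Condition \eqref{width} corresponds to the hyperbolic scaling of a fixed flow problem. Dividing time and space by $\ep$ turns \eqref{NS} into the same system with unit viscosity, in a channel of width at most $\Lambda$ and of length $\ell_\ep/\ep$. The limit $\ep\to0$ thus describes a given fluid in a channel of given cross-section, observed over long distances and times. The Reynolds number of the cross-section need not be small.

\subsection{The one-dimensional Euler system}

Denote by $\av f=L_\ep^{-2}\int f\,{\rm d}x'$ the average over the cross-section, and set
\[
\bar\vr=\av\vr,\qquad \bar m=\av{\vr u_1},\qquad \bar\Pi=\av{\vr u_1^2+p(\vr)},\qquad \bar S=2\ep\av{\vr\,\p_1u_1}.
\]
Averaging \eqref{NS} gives
\begin{equation}\label{avg}
\p_t\bar\vr+\p_x\bar m=0,\qquad \p_t\bar m+\p_x\bar\Pi=\p_x\bar S .
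\end{equation}
Suppose that $(\vr,\vr u_1)$ converges strongly to a pair $(\rho,m)$ independent of $x'$, and that $\bar\Pi$ does not concentrate. Then \eqref{avg} becomes the \emph{target system}
\begin{equation}\label{Euler}
\p_t\rho+\p_xm=0,\qquad \p_tm+\p_x\Big(\frac{m^2}{\rho}+p(\rho)\Big)=0 .
\end{equation}
Solutions of \eqref{Euler} generally develop shocks. Under \eqref{width}, the width of the channel may be comparable to the thickness of a viscous shock. Inside such a layer the available estimates allow transverse variations of order one, so the flow cannot be treated as a small perturbation of a planar one.

\subsection{Derivation of one-dimensional gas dynamics: previous results}

The literature on this limit follows three approaches.

\begin{enumerate}[(1)]
\item {\bf Comparison with a smooth solution.} Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN} derived the one-dimensional Euler and Navier--Stokes equations from three-dimensional flows with constant viscosities in thin nozzles. For \eqref{NS} with fixed viscosity, Caggio and M\'acha \cite{CM} obtained the one-dimensional viscous system. These relative entropy arguments need a smooth limit. In the inviscid case they stop at the first singularity.

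\item {\bf Compensated compactness under symmetry.} Building on \cite{DiP,DCL,LPT,LPS,LW}, Chen and Perepelitsa \cite{CP} proved the inviscid limit of the one-dimensional Navier--Stokes equations for large data and all times. They treated the one-dimensional shallow water system in \cite{CP2}, and Chen and Wang \cite{CW} treated spherically symmetric flows with degenerate viscosity. In these works the viscous flow depends on a single space variable.

\item {\bf Stability of shocks.} In one dimension, Kang and Vasseur \cite{KV} proved the stability of small shocks among inviscid limits, and Chen, Kang and Vasseur \cite{CKV} obtained the limit to small $BV$ solutions. Recently Chen, Cheng, Vasseur and Wang \cite{CCVW} extended the result of \cite{KV} to weak solutions of \eqref{NS} on $\R\times(\R/\Z)$, for $1<\gamma\le2$. Their cross-section is fixed. On the other hand, their data lie within $\exp(-C\ep^{-j})$ of planar data in relative $\kappa$-entropy, and the conclusion is a stability estimate for one small shock. Neither their theorem nor ours contains the other.
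\end{enumerate}

To our knowledge, the global-in-time limit from a multi-dimensional Navier--Stokes system to \eqref{Euler} has remained open for general large data without symmetry.

\subsection{Main contributions of this work}

We establish this limit under \eqref{width}, for every family of renormalized $\kappa$-entropy solutions with bounded initial $\kappa$-entropy per unit cross-section. Theorem \ref{TH1} treats the periodic channel. Theorem \ref{TH2} treats long channels with arbitrary end states of positive density, as in the shock tube problem.

The starting point comes from the work of Chaudhuri, Fanelli, Li and Zatorska \cite{CFLZ} on the anelastic approximation. They showed that a singular limit for \eqref{NS} can be carried out directly on weak solutions, with no regularizing term, by means of the two-velocity formulation \cite{BDZ} and the relative $\kappa$-entropy \cite{BNV}. They identify the limit by comparison with a smooth solution of the target system. No such solution is available here. We compare only with a fixed profile, and exploit instead the \emph{dissipation} of the $\kappa$-entropy, which controls the full velocity gradient and the gradient of the sound speed with the same weight $\ep\vr$. We combine it with the compactness scheme of \cite{CP}. Three new steps are needed.

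\begin{enumerate}[(a)]
\item The weak entropies of \eqref{Euler} are not entropies in three dimensions. Their balance contains a source $\pi(\p_2u_2+\p_3u_3)$, which is linear in the gradient and so appears to be of size $\ep^{-1/2}$. Arguing on each transverse circle separately, we show that its average is bounded by $L_\ep/\ep$ times the dissipation, even in the presence of vacuum (Lemma \ref{transverse}).

\item The balance has to be justified for weak solutions. We show that renormalization in the velocity, in the sense of Lacroix-Violet and Vasseur \cite{LV}, implies an exact chain rule for these entropies, with no defect measure (Lemma \ref{chain}).

\item The one-dimensional theory relies on a uniform bound for $\vr|u_1|^3$, which we do not have. We recover the cubic moment of the Young measure from Tartar's relation itself. The momentum equation is then obtained from a logarithmic truncation in the kinetic variable, modelled on the velocity truncation of \cite{LV}.
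\end{enumerate}

\subsection*{Structure of the paper}

Section \ref{s:results} contains the definitions and the two theorems. The relative $\kappa$-entropy inequality is derived in Section \ref{s:rel}, and the uniform bounds in Section \ref{s:unif}. Section \ref{s:balance} deals with the balance of the weak entropies. Theorems \ref{TH1} and \ref{TH2} are proved in Sections \ref{s:per} and \ref{s:line}. Section \ref{s:concl} discusses the limitations of the results, and the Appendix proves the chain rule.

\section{Formulation of the main results}\label{s:results}

Fix an arbitrary $T\in(0,\infty)$. We use the notation
\[
\theta=\frac{\gamma-1}2\in(0,1),\qquad R(\vr)=\frac{\vr^\theta}{\theta},\qquad P(\vr)=\frac{p(\vr)}{\gamma-1},\qquad f(\vr|r)=f(\vr)-f(r)-f'(r)(\vr-r).
\]

\subsection{Weak solutions to the primitive system}

We take $\kappa=1/2$. The two velocities are then $\vw=\ep\nabla\log\vr$ and $\vv=\vu+\vw$. They only occur multiplied by $\sqrt\vr$, with the convention $\sqrt\vr\,\vw=2\ep\nabla\sqrt\vr$. Similarly, $\sqrt\vr\,\nabla R$ stands for $\frac2\gamma\nabla\vr^{\gamma/2}$. The $\kappa$-entropy and its dissipation density are
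\[
H(t)=\int_0^{\ell_\ep}\av{\tfrac12\vr|\vv|^2+\tfrac12\vr|\vw|^2+P(\vr)}\dx,\qquad
\D(t,x)=\ep\av{\vr|\nabla\vu|^2+\vr|\nabla R|^2}.
\]

\begin{Definition}\label{def:NS}
A pair $(\vr,\vu)$, with $\vr\ge0$ and momentum $\vm=\vr\vu$, is a \emph{renormalized $\kappa$-entropy solution} of \eqref{NS} if the following conditions hold.
\begin{enumerate}[(i)]
\item We have $\sqrt\vr\in L^\infty_tH^1_x$, $\vr^{\gamma/2}\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\sqrt\vr\,\vu\in L^\infty_tL^2_x$. Moreover,
\[
\nabla\vm=\sqrt\vr\,\mathbb G+2\sqrt\vr\,\vu\otimes\nabla\sqrt\vr\qquad\text{for some }\mathbb G\in L^2_tL^2_x .
\]
We take $\mathbb G=0$ on $\{\vr=0\}$ and write $\sqrt\vr\,\nabla\vu$ for $\mathbb G$.
\item System \eqref{NS} holds in distributions, and $\vr,\vm\in C([0,T];\mathcal D'(\Omega_\ep))$ attain the initial data.
\item For every $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{renorm}
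\p_t(\vr\varphi(\vu))+\Div(\varphi(\vu)\vm)+\nabla\varphi(\vu)\cdot\nabla p(\vr)-2\ep\Div\big(\vr\,\bd\vu\,\nabla\varphi(\vu)\big)=\mathcal M_\varphi ,
\end{equation}
where $\mathcal M_\varphi$ is a measure of total variation at most $C\|\nabla^2\varphi\|_\infty$. The constant may depend on the solution, hence on $\ep$.
\item For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{kappa}
H(\tau)+\int_0^\tau\!\!\int_0^{\ell_\ep}\D\dx\dt\le H(0)<\infty .
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
This is the class furnished by the existence theory \cite{BD,VY,LX,LV,BVY}. For all data with $H(0)<\infty$, solutions satisfying (i)--(iii) are constructed in \cite[Theorem 1.1]{LV}, and within the $\kappa$-entropy framework in \cite[Theorem 1.1]{BVY}. For the validity of \eqref{kappa}, see \cite[Section 2.1 and Appendix A]{CFLZ}. The periods of the torus play no role in these constructions. Our theorems apply to every solution in the sense of Definition \ref{def:NS}.
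\end{Remark}

\subsection{Weak solutions to the target system}

The phase space is $\mathcal H=\{(\rho,m):\rho>0\}\cup\{(0,0)\}$, and $u=m/\rho$ when $\rho>0$. Put
\[
\lambda=\frac{1-\theta}{2\theta}>0,\qquad \omega(s)=c_\lambda(1-s^2)_+^\lambda,\qquad\int\omega\ds=1 .
\]
Following \cite{LPT}, the weak entropy pair generated by a function $\psi$ is
\begin{equation}\label{entropies}
\begin{aligned}
\eta^\psi&=\rho\,g, & g(R,u)&=\int\psi(u+Rs)\,\omega(s)\ds,\\
q^\psi&=u\,\eta^\psi+J,\qquad & J&=\theta\rho R\int s\,\psi(u+Rs)\,\omega(s)\ds ,
\end{aligned}
\end{equation}
with $R=R(\rho)$. Both functions vanish at the vacuum. Since $((1-s^2)\omega)'=-\frac{1+\theta}{\theta}s\omega$, we have
\begin{equation}\label{ibp}
\int s\,f(u+Rs)\,\omega\ds=\frac{\theta R}{1+\theta}\int(1-s^2)f'(u+Rs)\,\omega\ds .
\end{equation}
In particular $\int s^2\omega\ds=\theta/\gamma$, so $\psi(\xi)=\xi$ generates the pair $(m,\ m^2/\rho+p(\rho))$.

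Let $\mathcal A=\{\psi:\psi'\in C_c^\infty(\R)\}$. As $\omega$ is bounded,
\[
\int|f(u+Rs)|\,\omega\ds\le\min\big\{\|f\|_\infty,\ C\|f\|_{L^1}/R\big\}.
\]
Hence, for $\psi\in\mathcal A$,
\begin{equation}\label{gbounds}
|g|+(1+R)\big(|\nabla g|+|\nabla^2g|\big)\le C_\psi,\qquad |\eta^\psi|+|q^\psi|\le C_\psi(\rho+|m|+\rho^{1+\theta}).
\end{equation}
For $\psi\in C_c^\infty(\R)$, the pair vanishes unless $|u|\le R+C_\psi$, and
\begin{equation}\label{cbounds}
(1+R)|\eta^\psi|+|q^\psi|\le C_\psi\,\rho .
\end{equation}
The last constant depends only on $\|\psi\|_\infty$ and on the support of $\psi$.

Let $I$ be $\R/\Z$ or $\R$, and let $(r,U)$ be a smooth reference profile on $I$, with $r>0$. The relative energy is
\[
E[\rho,m]=\int_I\Big(\frac{(m-\rho U)^2}{2\rho}+P(\rho|r)\Big)\dx .
\]

\begin{Definition}\label{def:E}
A function $(\rho,m):(0,T)\times I\to\mathcal H$ is a \emph{finite-energy solution} of \eqref{Euler} with datum $(\rho_0,m_0)$ if $E[\rho,m]\in L^\infty(0,T)$, system \eqref{Euler} holds in distributions, and $(\rho,m)\in C([0,T];\mathcal D'(I))$ takes the value $(\rho_0,m_0)$ at $t=0$. It has \emph{finite entropy production} if $\p_t\eta^\psi+\p_xq^\psi$ is a locally finite measure for every $\psi\in\mathcal A$.
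\end{Definition}

\subsection{Statement of the main results}

We consider two settings.
\begin{itemize}
\item[(P)] Here $\ell_\ep=1$, $I=\R/\Z$ and $(r,U)=(r_\ep,U_\ep)=(1,0)$.
\item[(L)] Here $8\le\ell_\ep\to\infty$ and $I=\R$. The profile $(r,U)$ equals $(\rho_\pm,u_\pm)$ for $\pm x\ge1$, where $\rho_\pm>0$ and $u_\pm\in\R$ are arbitrary. Its $\ell_\ep$-periodic version $(r_\ep,U_\ep)$ equals $(r,U)(x)$ on $[-\ell_\ep/4,\ell_\ep/4]$, and $(r,U)(4-8x/\ell_\ep)$ on $[\ell_\ep/4,3\ell_\ep/4]$.
\end{itemize}
Periodic functions are regarded as functions of $x\in\R$. In both settings the relative $\kappa$-entropy is
\begin{equation}\label{relent}
\E_\ep(t)=\int_0^{\ell_\ep}\av{\tfrac12\vr_\ep|\vv_\ep-U_\ep\ve|^2+\tfrac12\vr_\ep|\vw_\ep|^2+P(\vr_\ep|r_\ep)}\dx .
\end{equation}
We let $\ep\to0$ along a sequence, and assume that
\begin{equation}\label{data}
\E_\ep(0)\to\E_0<\infty,\qquad (\bar\vr_\ep,\bar m_\ep)(0)\to(\rho_0,m_0)\quad\text{in }\mathcal D'(\R).
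\end{equation}
Any sequence of data with bounded $\E_\ep(0)$ satisfies \eqref{data} after extraction.

\begin{Theorem}[Periodic channel]\label{TH1}
Let $1<\gamma<3$. In setting {\rm(P)}, let $(\vr_\ep,\vu_\ep)$ be renormalized $\kappa$-entropy solutions of \eqref{NS}, and assume \eqref{width} and \eqref{data}. Then there are a subsequence and a finite-energy solution $(\rho,m)$ of \eqref{Euler}, with datum $(\rho_0,m_0)$ and finite entropy production, such that
\begin{equation}\label{conv}
\int_0^T\!\!\int_K\av{|\vr_\ep-\rho|^a+|\vr_\ep u_{\ep,1}-m|^b}\dx\dt\to0
\end{equation}
for all compact $K\subset\R$, all $1\le a<\gamma$ and all $1\le b<\frac{2\gamma}{\gamma+1}$. Moreover,
\[
E[\rho,m](\tau)\le\E_0\qquad\text{for a.e. }\tau\in(0,T).
\]
\end{Theorem}

To state the second result, we set
\begin{equation}\label{remainder}
\mathcal R_{r,U}(\rho,m,e)=-U'e-\big(UU'+P''(r)r'\big)(m-rU)+U'\big(U^2-p'(r)\big)(\rho-r).
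\end{equation}

\begin{Theorem}[Long channel with arbitrary end states]\label{TH2}
Let $1<\gamma<3$. In setting {\rm(L)}, let $(\vr_\ep,\vu_\ep)$ be renormalized $\kappa$-entropy solutions of \eqref{NS}, and assume \eqref{width} and \eqref{data}. Then there are a subsequence and a finite-energy solution $(\rho,m)$ of \eqref{Euler} on $\R$, with datum $(\rho_0,m_0)$ and finite entropy production, such that \eqref{conv} holds. The convergence also takes place in the energy space:
\begin{equation}\label{conv2}
\int_0^T\!\!\int_K\av{|\vr_\ep-\rho|^\gamma+\big|\sqrt{\vr_\ep}\,u_{\ep,1}-m/\sqrt\rho\big|^2}\dx\dt\to0 .
\end{equation}
Moreover, with $e=(m-\rho U)^2/\rho+p(\rho|r)$,
\begin{equation}\label{limitrel}
E[\rho,m](\tau)\le\E_0+\int_0^\tau\!\!\int_\R\mathcal R_{r,U}(\rho,m,e)\dx\dt\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
\end{Theorem}

\begin{Remark}
The data may be ill-prepared. When $L_\ep\sim\ep$, condition \eqref{data} allows variations of order one of the density and of all velocity components across the channel. The limit retains only the averages. For well-prepared data, meaning $\E_0=E[\rho_0,m_0]$, the inequalities above are the usual global energy inequalities for \eqref{Euler}.
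\end{Remark}

\section{Relative $\kappa$-entropy inequality}\label{s:rel}

In Sections \ref{s:rel}--\ref{s:balance} we mostly omit the index $\ep$, including on the reference profile. Functional \eqref{relent} is the one of \cite{BNV,CFLZ}, with test state $(r,U\ve,\mathbf 0)$. For a planar and stationary test state, the corresponding inequality has a short proof.

\begin{Lemma}\label{REI}
Let $\bar e=\av{\vr(u_1-U)^2+p(\vr|r)}$. For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{rei}
\E(\tau)+\int_0^\tau\!\!\int_0^\ell\D\dx\dt\le\E(0)+\int_0^\tau\!\!\int_0^\ell\Big(\mathcal R_{r,U}(\bar\vr,\bar m,\bar e)+U'\bar S+\ep U''\bar m\Big)\dx\dt .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\av{\vr v_1}=\bar m+\ep\p_x\bar\vr$ and $rP'(r)-P(r)=p(r)$, we have
\[
\E-H=\int_0^\ell\Big(-U\bar m+\big(\ep U'+\tfrac12U^2-P'(r)\big)\bar\vr+p(r)\Big)\dx .
\]
By \eqref{avg}, this quantity is absolutely continuous in time, with derivative
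\[
\int_0^\ell\Big(-U'\bar\Pi+\big(UU'-P''(r)r'\big)\bar m+U'\bar S+\ep U''\bar m\Big)\dx .
\]
Now insert the identity
\begin{equation}\label{Pie}
\bar\Pi=\bar e+2U\bar m-U^2\bar\vr+p(r)+p'(r)(\bar\vr-r).
\end{equation}
It gives $-U'\bar\Pi+(UU'-P''(r)r')\bar m=\mathcal R_{r,U}(\bar\vr,\bar m,\bar e)-(Up(r))'$. The last term has zero integral over a period. Adding \eqref{kappa} proves \eqref{rei}.
\end{proof}

\section{Uniform bounds based on the relative $\kappa$-entropy inequality}\label{s:unif}

From now on, constants are independent of $\ep$, and $K$ denotes a compact interval.

\subsection{Coercivity and first estimates}

Let $\mathfrak e(t,x)$ be the integrand in \eqref{relent}. The reference profiles are uniformly bounded, and $r$ is bounded away from zero. Therefore
\[
|\vr-r|\le C\big(P(\vr|r)^{1/2}+P(\vr|r)\big),\qquad \vr^\gamma\le C\big(1+P(\vr|r)\big).
\]
As $\vu=\vv-\vw$, it follows that
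\begin{equation}\label{coerc}
\bar e\le C\mathfrak e,\qquad |\bar\vr-r|+|\bar m-rU|\le C(\sqrt{\mathfrak e}+\mathfrak e).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{Sbound}
|\bar S|\le2(\ep\bar\vr\,\D)^{1/2}.
\end{equation}

Over one period, $r'$ and $U'$ are uniformly bounded in $L^2\cap L^\infty$, and $U''$ in $L^1\cap L^\infty$. By \eqref{coerc} and \eqref{Sbound}, the space integral on the right of \eqref{rei} is thus at most $C(1+\E)+\frac12\int_0^\ell\D\dx$. Gr\"onwall's lemma yields
\begin{equation}\label{global}
\operatorname*{ess\,sup}_{(0,T)}\E+\int_0^T\!\!\int_0^\ell\D\dx\dt\le C .
\end{equation}
In particular,
\begin{equation}\label{local}
\operatorname*{ess\,sup}_{(0,T)}\int_K\av{\vr|\vu|^2+\vr^\gamma+\ep^2|\nabla\sqrt\vr|^2}\dx+\int_0^T\!\!\int_K\D\dx\dt\le C_K .
\end{equation}
Since $|\p_x\bar\vr|\le2\bar\vr^{1/2}\av{|\nabla\sqrt\vr|^2}^{1/2}$, the embedding $W^{1,1}(K)\subset L^\infty(K)$ also gives
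\begin{equation}\label{sup}
\ep\,\bar\vr\le C_K\qquad\text{a.e. on }(0,T)\times K .
\end{equation}

The next lemma is the averaged version of \cite[Lemma 3.3]{CP}.

\begin{Lemma}\label{higher}
The sequence $\bar\vr_\ep$ is bounded in $L^{\gamma+1}_{\rm loc}((0,T)\times\R)$.
\end{Lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(\R)$ with values in $[0,1]$, and set $Z=\int_{-\infty}^x\chi\bar\vr$. Then $Z$ is uniformly bounded, and
\[
\p_xZ=\chi\bar\vr,\qquad\p_tZ=-\chi\bar m+\int_{-\infty}^x\chi'\bar m .
\]
For fixed $\ep$, \eqref{sup} and the inequality $\bar m^2\le\bar\vr\bar\Pi$ show that $\p_xZ\in L^\infty$ and $\bar m,\p_tZ\in L^2_{\rm loc}$. After mollification, we may therefore test the second equation of \eqref{avg} with $\zeta\chi Z$. This gives
\[
\iint\zeta\chi^2(\bar\vr\bar\Pi-\bar m^2)=\iint\zeta\chi^2\bar\vr\bar S-\iint\Big(\zeta'\chi Z\bar m+\zeta\chi\bar m\int_{-\infty}^x\chi'\bar m+\zeta\chi'Z(\bar\Pi-\bar S)\Big).
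\]
The last integral is bounded, by \eqref{local} and \eqref{Sbound}. The Cauchy--Schwarz and Jensen inequalities give $\bar\vr\bar\Pi-\bar m^2\ge\bar\vr^{\gamma+1}/\gamma$. Finally, \eqref{Sbound} and \eqref{sup} give $\bar\vr|\bar S|\le C\bar\vr\,\D^{1/2}$ on the support of $\chi$. Hence
\[
\iint\zeta\chi^2\bar\vr^{\gamma+1}\le C+C\Big(\iint\zeta\chi^2\bar\vr^2\Big)^{1/2},
\]
and we conclude because $\gamma+1>2$.
\end{proof}

\subsection{Transverse fluctuations}

We first explain how functions of $(\vr,\vu)$ are differentiated in space.

\begin{Lemma}\label{lines}
The following holds for a.e.\ $t$.
\begin{enumerate}[\rm(a)]
\item On a.e.\ coordinate circle $\Gamma$, the functions $\sqrt\vr$, $\vr^{\gamma/2}$ and $\vm$ are absolutely continuous, and $\vm$ vanishes at every zero of $\vr$. On $\Gamma\cap\{\vr>0\}$, the velocity is locally absolutely continuous, and its derivative is given by $\mathbb G/\sqrt\vr$.
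\item Let $F\in C^1((0,\infty)\times\R^3)$ satisfy $F(\rho,\vu)\to0$ as $(\rho,\rho\vu)\to0$. Extend $F(\vr,\vu)$ and its formal gradient by zero to $\{\vr=0\}$. If both are integrable, then the formal gradient is the distributional one.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\sqrt\vr,\vr^{\gamma/2}\in H^1$ and $\vm\in W^{1,1}$, and these properties pass to a.e.\ circle. If $\vr(s_0)=0$ on such a circle, then $\vr(s)\le C|s-s_0|$. Since $\vm$ is continuous and $|\vm|^2/\vr$ is integrable, this forces $\vm(s_0)=0$. The quotient rule completes (a).

In (b), the function $F(\vr,\vu)$ is continuous on a.e.\ circle. It is locally absolutely continuous on the open set $\{\vr>0\}$, with integrable derivative, and it vanishes elsewhere. It is therefore absolutely continuous on the whole circle, and (b) follows.
\end{proof}

\begin{Lemma}\label{fluct}
We have $\displaystyle\int_0^T\!\!\int_K\av{|\vr_\ep-\bar\vr_\ep|+|\vr_\ep u_{\ep,1}-\bar m_\ep|}\dx\dt\to0$.
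\end{Lemma}

\begin{proof}
Let $\sigma_k\in C_c^\infty((0,\infty)\times\R^3)$ take values in $[0,1]$ and equal $1$ when $1/k\le\rho\le k$ and $|\vu|\le k$. Put $V_k=\sigma_k(\vr,\vu)\,(\vr,\vr u_1)$. By Lemma \ref{lines}, $\av{|\nabla V_k|^2}\le C_k\D/\ep$. The Poincar\'e inequality on the cross-section and \eqref{width} give
\[
\int_0^T\!\!\int_K\av{|V_k-\av{V_k}|^2}\dx\dt\le C_{k,K}\,L_\ep^2/\ep\to0 .
\]
Considering in turn the sets $\{\vr<1/k\}$, $\{\vr>k\}$ and $\{|\vu|>k\}$, we find
\[
|(\vr,\vr u_1)-V_k|\le Ck^{-\theta/2}\big(1+\vr^\gamma+\vr|\vu|^2\big).
\]
We conclude by \eqref{local}, letting first $\ep\to0$ and then $k\to\infty$.
\end{proof}

\begin{Lemma}\label{vitali}
Let $V_\ep$ and $W_\ep$ be $\mathcal H$-valued functions of $(t,x,x')$. Suppose that $\int_0^T\!\int_K\av{\rho^\gamma+m^2/\rho}$ is bounded along both sequences, and that $\int_0^T\!\int_K\av{|V_\ep-W_\ep|}\to0$. Then, for $\psi\in\mathcal A$ and $F\in\{\eta^\psi,q^\psi\}$,
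\[
\int_0^T\!\!\int_K\av{|F(V_\ep)-F(W_\ep)|}\dx\dt\to0 .
\]
\end{Lemma}

\begin{proof}
We use the measure $L_\ep^{-2}\,{\rm d}x'\dx\dt$. By \eqref{gbounds}, $F$ is continuous on $\mathcal H$, and $F(V_\ep)$, $F(W_\ep)$ are bounded in $L^{2\gamma/(\gamma+1)}$. Outside a set of measure $O(1/k)$, both $V_\ep$ and $W_\ep$ lie in the compact set $\{\rho^\gamma+m^2/\rho\le k\}$, where $F$ is uniformly continuous. So $F(V_\ep)-F(W_\ep)\to0$ in measure, and hence in $L^1$.
\end{proof}

\section{Balance of the weak entropies}\label{s:balance}

For $\psi\in\mathcal A$, with $g$ as in \eqref{entropies}, define
\[
h=g_R=\int s\,\psi'(u+Rs)\,\omega\ds,\qquad \pi=\theta\rho R\,h=\rho^{1+\theta}h,\qquad
[\psi]=\sup_{R>0,\,u\in\R}\big(|h|+R|h_R|+R|h_u|\big).
\]
The seminorm $[\psi]$ is finite by \eqref{gbounds}. Below, these functions are evaluated at $\rho=\vr$ and $u=u_1$.

\subsection{The three-dimensional balance and the transverse term}

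\begin{Lemma}\label{chain}
Every renormalized $\kappa$-entropy solution satisfies, for all $\psi\in\mathcal A$,
\begin{equation}\label{balance3d}
\p_t(\vr g)+\Div(g\vm)+\p_1J+\pi(\p_2u_2+\p_3u_3)=2\ep\Div(\vr g_u\bd\vu\,\ve)-2\ep\vr\,\bd\vu\,\ve\cdot\nabla g_u
\end{equation}
in $\mathcal D'((0,T)\times\Omega_\ep)$. Here $\nabla g_u=g_{uR}\nabla R+g_{uu}\nabla u_1$.
\end{Lemma}

The proof is given in the Appendix. The last term on the left of \eqref{balance3d} has no one-dimensional counterpart. One would like to subtract a constant from $\pi$ and apply the Poincar\'e inequality. However, $\nabla\vu$ is controlled only with the weight $\vr$, and the velocity is undefined on the vacuum. A dichotomy on each transverse circle removes this difficulty.

\begin{Lemma}\label{transverse}
There is $C=C(\gamma)$ such that, for $j=2,3$ and a.e.\ $(t,x)$,
\[
\big|\av{\pi\,\p_ju_j}\big|\le C\,[\psi]\,L\av{\vr|\p_j\vu|^2+\vr|\p_jR|^2}.
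\]
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a circle of length $L$ in the direction $x_j$, as in Lemma \ref{lines}(a), with
\[
A:=\int_\Gamma\big(\vr|\p_j\vu|^2+\vr|\p_jR|^2\big)<\infty .
\]
It suffices to prove that $|\int_\Gamma\pi\,\p_ju_j|\le C[\psi]LA$, and then to average over the other transverse variable. Let $\vr_{\min}$ and $\vr_{\max}$ be the extreme values of $\vr$ on $\Gamma$.

\emph{Case 1: $\vr_{\max}\ge2\vr_{\min}$.} The dissipation then controls the density itself:
\[
(1-2^{-\gamma/2})\,\vr_{\max}^{\gamma/2}\le\int_\Gamma|\p_j\vr^{\gamma/2}|\le\frac\gamma2\sqrt{LA}.
\]
Since $|\pi|\le[\psi]\,\vr^{\gamma/2}\sqrt\vr$, we obtain
\[
\int_\Gamma|\pi\,\p_ju_j|\le[\psi]\,\vr_{\max}^{\gamma/2}\sqrt{LA}\le C[\psi]LA .
\]

\emph{Case 2: $\vr_{\max}<2\vr_{\min}$.} There is no vacuum on $\Gamma$. Thus $u_j$ is absolutely continuous and $\int_\Gamma\p_ju_j=0$. Moreover,
\[
\p_j\pi=(1+\theta)\vr\,h\,\p_jR+\theta\vr R\,(h_R\,\p_jR+h_u\,\p_ju_1),
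\]
so that $|\p_j\pi|\le C[\psi]\vr\,(|\p_jR|+|\p_ju_1|)$. Subtracting from $\pi$ its value at one point of $\Gamma$, we get
\[
\Big|\int_\Gamma\pi\,\p_ju_j\Big|\le\int_\Gamma|\p_j\pi|\int_\Gamma|\p_ju_j|\le C[\psi]\sqrt{\vr_{\max}LA}\,\sqrt{LA/\vr_{\min}}\le C[\psi]LA .\qedhere
\]
\end{proof}

\begin{Proposition}\label{averaged}
For every $\psi\in\mathcal A$,
\begin{equation}\label{balance1d}
\p_t\av{\eta^\psi(\vr_\ep,\vr_\ep u_{\ep,1})}+\p_x\av{q^\psi(\vr_\ep,\vr_\ep u_{\ep,1})}=\p_xB_\ep+f_\ep ,
\end{equation}
where $B_\ep\to0$ in $L^s((0,T)\times K)$ for all $1\le s<2$, and
\begin{equation}\label{fbound}
\|f_\ep\|_{L^1((0,T)\times K)}\le C_K\big(\|\psi''\|_\infty+\Lambda[\psi]\big).
\end{equation}
The constant $C_K$ does not depend on $\psi$.
\end{Proposition}

\begin{proof}
Averaging \eqref{balance3d} gives \eqref{balance1d}, with
\[
B_\ep=2\ep\av{\vr g_u\p_1u_1},\qquad f_\ep=-\av{\pi(\p_2u_2+\p_3u_3)}-2\ep\av{\vr\,\bd\vu\,\ve\cdot\nabla g_u}.
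\]
We have $|B_\ep|\le C_\psi(\ep\bar\vr\,\D)^{1/2}$. This tends to zero in $L^1$ by \eqref{local}, and is bounded in $L^2$ by \eqref{sup}. Next, $|\nabla g_u|\le\|\psi''\|_\infty(|\nabla R|+|\nabla u_1|)$. Together with Lemma \ref{transverse}, this yields
\[
|f_\ep|\le C\Big(\|\psi''\|_\infty+\frac{L_\ep}\ep[\psi]\Big)\D .
\]
Now \eqref{fbound} follows from \eqref{width} and \eqref{local}.
\end{proof}

\subsection{Logarithmic truncation of the momentum}

We need to approximate $\psi(\xi)=\xi$ by elements of $\mathcal A$ for which the right-hand side of \eqref{fbound} is small. A truncation at a single scale does not achieve this, because $[\psi]$ is invariant under the rescaling $\psi(\xi)\mapsto N\psi(\xi/N)$. We therefore spread the truncation over many scales. Fix $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and set
\[
\psi_N(\xi)=\int_0^\xi\zeta\Big(\frac{\log(1+z^2)}N\Big)\,{\rm d}z .
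\]

\begin{Lemma}\label{log}
We have $\psi_N\in\mathcal A$, $|\psi_N(\xi)|\le|\xi|$, and $\psi_N(\xi)\to\xi$ as $N\to\infty$. Moreover,
\[
\|\psi_N''\|_\infty+[\psi_N]\le C/N .
\]
\end{Lemma}

\begin{proof}
The first three claims are clear. The function $\psi_N''$ is odd, and $|\psi_N''(\xi)|\le CN^{-1}\min\{1,|\xi|^{-1}\}$. By \eqref{ibp}, the quantities $h$, $Rh_u$ and $Rh_R$ all have the form
\[
R\int\psi_N''(u+Rs)\,k(s)\ds=\int_0^\infty\psi_N''(\xi)\Big[k\Big(\frac{\xi-u}R\Big)-k\Big(\frac{-\xi-u}R\Big)\Big]\,{\rm d}\xi ,
\]
with $k=\frac\theta{1+\theta}(1-s^2)\omega$, $k=s\omega$ and $k=s^2\omega$, respectively. Each $k$ has compact support and is H\"older continuous on $\R$, with exponent $\alpha=\min\{\lambda,1\}>0$. After the substitution $\xi=R\sigma$, the integral is bounded by
\[
\frac CN\int_0^\infty\big|k(\sigma-u/R)-k(-\sigma-u/R)\big|\frac{{\rm d}\sigma}\sigma\le\frac CN\Big(C\int_0^1\sigma^{\alpha-1}\,{\rm d}\sigma+2\|k\|_{L^1}\Big).
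\]
This bound is independent of $R$ and $u$.
\end{proof}

\section{Singular limit in the periodic channel}\label{s:per}

Subsections \ref{ss:comp} and \ref{ss:ident} use only local estimates, and apply to both settings (P) and (L). We pass to subsequences without relabelling.

\subsection{Strong convergence}\label{ss:comp}

For a probability measure $\nu$ on $\mathcal H$, we write $\nu(F)=\int F\,{\rm d}\nu$. Tartar's commutation relation reads
\begin{equation}\label{tartar}
\nu\big(\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\big)=\nu(\eta^{\psi_1})\,\nu(q^{\psi_2})-\nu(\eta^{\psi_2})\,\nu(q^{\psi_1})\qquad\text{for all }\psi_1,\psi_2\in C_c^\infty(\R).
\end{equation}
We use the following reduction theorem. It is proved in \cite[Sections 5 and 7]{CP}; see also \cite[Theorem 3.2]{LW} for $\gamma\le5/3$. It extends the results of \cite{DiP,DCL,LPS} to measures with unbounded support. The different constant in the pressure law of these references is removed by rescaling the density.

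\begin{Theorem}[\cite{CP,LW}]\label{reduction}
Let $1<\gamma<3$. Let $\nu$ be a probability measure on $\mathcal H$ that satisfies \eqref{tartar} and $\nu(\rho^{\gamma+1}+\rho|u|^3)<\infty$. Then $\nu$ is concentrated at the vacuum or at a single point with $\rho>0$.
\end{Theorem}

Our estimates give no cubic moment, but the next lemma shows that it is automatic.

\begin{Lemma}\label{cubic}
If $\nu$ satisfies \eqref{tartar} and $\nu(\rho^{\gamma+1}+\rho u^2)<\infty$, then $\nu(\rho|u|^3)<\infty$.
\end{Lemma}

\begin{proof}
We may assume that $\nu$ is not concentrated at the vacuum. Choose $0\le a\in C_c^\infty(\R)$ with $\nu(\eta^a)>0$. Let $b_k(\xi)=\xi\sqrt{1+\xi^2}\,\chi(\xi/k)$, where $\chi\in C_c^\infty(\R)$ is even, $0\le\chi\le1$ and $\chi(0)=1$. Uniformly in $k$,
\[
|\eta^{b_k}|\le C\rho(1+|u|+R)^2,\qquad|q^{b_k}|\le C\rho(1+|u|+R)^3 .
\]
In particular $\nu(\eta^{b_k})$ is bounded. Since $(\eta^a,q^a)$ vanishes unless $|u|\le R+C$, estimate \eqref{cbounds} gives
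\[
|\eta^aq^{b_k}-\eta^{b_k}q^a|\le C\rho^2(1+R)^2\le C(1+\rho^{\gamma+1}).
\]
Relation \eqref{tartar}, applied to $a$ and $b_k$, now shows that $\nu(q^{b_k})\le C$.

The function $b_k$ is odd and nonnegative on $(0,\infty)$, while $\omega$ is even and nonincreasing on $(0,\infty)$. Hence
\[
u\,\eta^{b_k}=\frac{\rho u}R\int_0^\infty b_k(\xi)\Big[\omega\Big(\frac{\xi-u}R\Big)-\omega\Big(\frac{\xi+u}R\Big)\Big]\,{\rm d}\xi\ge0 .
\]
Writing $u+\theta Rs=\theta(u+Rs)+(1-\theta)u$ in \eqref{entropies}, we deduce that
\[
q^{b_k}\ge\theta\rho\int(u+Rs)\,b_k(u+Rs)\,\omega\ds\ge0 .
\]
By Fatou's lemma and Jensen's inequality, $\theta\,\nu(\rho|u|^3)\le\liminf_k\nu(q^{b_k})<\infty$.
\end{proof}

Set $\bar V_\ep=(\bar\vr_\ep,\bar m_\ep)$, and fix $\psi\in C_c^\infty(\R)$. The embedding of $L^1_{\rm loc}$ into $W^{-1,s}_{\rm loc}$ is compact in two variables for $1<s<2$. By Proposition \ref{averaged}, the left-hand side of \eqref{balance1d} is therefore precompact in $W^{-1,s}_{\rm loc}((0,T)\times\R)$. By \eqref{cbounds} and Lemma \ref{higher}, it is also bounded in $W^{-1,\gamma+1}_{\rm loc}$. Since $\gamma+1>2$, interpolation shows that it is precompact in $H^{-1}_{\rm loc}$.

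Let $F\in\{\eta^\psi,q^\psi\}$. Lemmas \ref{fluct} and \ref{vitali} give
\[
\av{F(\vr_\ep,\vr_\ep u_{\ep,1})}-F(\bar V_\ep)\to0\qquad\text{in }L^1_{\rm loc}.
\]
This difference is bounded by $C_\psi\bar\vr_\ep$, so it also tends to zero in $L^2_{\rm loc}$. Consequently,
\begin{equation}\label{Hm1}
\p_t\eta^\psi(\bar V_\ep)+\p_xq^\psi(\bar V_\ep)\quad\text{is precompact in }H^{-1}_{\rm loc}((0,T)\times\R).
\end{equation}

Let $\nu_{t,x}$ be a Young measure generated by $\bar V_\ep$ on $[0,\infty)\times\R$. Extend $m^2/\rho$ by $+\infty$ on $\{\rho=0,\ m\ne0\}$, so that it is lower semicontinuous. By \eqref{local}, Jensen's inequality and Lemma \ref{higher},
\[
\nu_{t,x}\big(\rho^{\gamma+1}+m^2/\rho\big)<\infty\qquad\text{for a.e. }(t,x).
\]
In particular $\nu_{t,x}$ is concentrated on $\mathcal H$. By \eqref{cbounds}, the products $\eta^{\psi_1}q^{\psi_2}(\bar V_\ep)$ are bounded by $C\bar\vr_\ep^2$, so they are locally equi-integrable. The div--curl lemma \cite{Mu,Ta} and \eqref{Hm1} then give \eqref{tartar} for a.e.\ $(t,x)$. This holds first for a countable dense family of pairs $(\psi_1,\psi_2)$, and then for all pairs by \eqref{cbounds}.

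Lemma \ref{cubic} and Theorem \ref{reduction} show that $\nu_{t,x}$ is a Dirac mass at some point $(\rho,m)(t,x)\in\mathcal H$. Thus $\bar V_\ep\to(\rho,m)$ in measure, and in $L^1((0,T)\times K)$ by equi-integrability. With Lemma \ref{fluct}, this proves \eqref{conv} for $a=b=1$. The other exponents follow by interpolation, since \eqref{local} bounds $\vr_\ep$ in $L^\gamma$ and $\vr_\ep\vu_\ep$ in $L^{2\gamma/(\gamma+1)}$.

\subsection{Identification of the limit}\label{ss:ident}

The continuity equation passes to the limit directly. For $\psi\in\mathcal A$, Lemma \ref{vitali} allows us to pass to the limit in \eqref{balance1d}. We find that
\[
\mu_\psi:=\p_t\eta^\psi(\rho,m)+\p_xq^\psi(\rho,m)
\]
is a measure, and that
\begin{equation}\label{production}
|\mu_\psi|\big((0,T)\times K\big)\le C_K\big(\|\psi''\|_\infty+\Lambda[\psi]\big).
\end{equation}
So the limit has finite entropy production.

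Now take $\psi=\psi_N$. By Lemma \ref{log} and \eqref{production}, $\mu_{\psi_N}\to0$ in distributions as $N\to\infty$. Moreover,
\[
|\eta^{\psi_N}|+|q^{\psi_N}|\le C\big(1+\rho^\gamma+m^2/\rho\big),
\]
and the right-hand side is locally integrable by \eqref{local} and Fatou's lemma. By dominated convergence, $(\eta^{\psi_N},q^{\psi_N})\to(m,\ m^2/\rho+p(\rho))$ in $L^1_{\rm loc}$. This proves the momentum equation in \eqref{Euler}. The argument does not require $\bar\Pi_\ep$ to be equi-integrable.

The fluxes in \eqref{avg} are bounded in $L^2(0,T;L^1(K))$. Hence $\bar V_\ep$ is equicontinuous in time with values in $\mathcal D'(\R)$, and it converges in $C([0,T];\mathcal D'(\R))$. By \eqref{data}, the limit attains the datum $(\rho_0,m_0)$.

Finally, let $K$ be a compact interval, of length at most one in setting (P). For small $\ep$, Jensen's inequality gives
\[
\E_\ep(\tau)\ge\int_K\Big(\frac{(\bar m_\ep+\ep\p_x\bar\vr_\ep-U\bar\vr_\ep)^2}{2\bar\vr_\ep}+P(\bar\vr_\ep|r)\Big)\dx .
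\]
At time $\tau$, the pair $(\bar\vr_\ep,\ \bar m_\ep+\ep\p_x\bar\vr_\ep)$ tends to $(\rho,m)$ in distributions. The right-hand side is a convex functional of this pair, and is lower semicontinuous for that convergence. Letting $K$ exhaust $I$, we obtain
\begin{equation}\label{lsc}
E[\rho,m](\tau)\le\liminf_{\ep\to0}\E_\ep(\tau)\qquad\text{for a.e. }\tau .
\end{equation}
By \eqref{global}, $(\rho,m)$ is a finite-energy solution.

\subsection{Conclusion of the proof of Theorem \ref{TH1}}

In setting (P), the remainder in \eqref{rei} vanishes, so $\E_\ep(\tau)\le\E_\ep(0)$. Together with \eqref{lsc} and \eqref{data}, this gives $E[\rho,m](\tau)\le\E_0$. The other assertions were proved in Subsections \ref{ss:comp} and \ref{ss:ident}. \qed

\section{Singular limit in the long channel}\label{s:line}

In setting (L), it remains to prove \eqref{conv2} and \eqref{limitrel}. Both require us to exclude concentration in the momentum flux.

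\subsection{Absence of concentration}

Rescale $x'$ to the unit torus, and extract a subsequence along which $(\vr_\ep,\vr_\ep u_{\ep,1})\to(\rho,m)$ almost everywhere. Put
\[
\Pi_\ep=\vr_\ep u_{\ep,1}^2+p(\vr_\ep),\qquad\Pi=m^2/\rho+p(\rho).
\]
Then $\liminf_\ep\Pi_\ep\ge\Pi$ almost everywhere. By Fatou's lemma, after a further extraction, $\bar\Pi_\ep\rightharpoonup\Pi+\mathcal C$ in the sense of measures on $(0,T)\times\R$, for some $\mathcal C\ge0$.

The limit of \eqref{avg} is $\p_tm+\p_x(\Pi+\mathcal C)=0$. Comparing with \eqref{Euler}, which is already proved, we obtain $\p_x\mathcal C=0$. Thus $\mathcal C$ is invariant under translations in $x$. On the other hand, \eqref{Pie} shows that $\bar e_\ep\rightharpoonup e+\mathcal C$, with $e\ge0$. By \eqref{coerc} and \eqref{global}, the integral of $\bar e_\ep$ over $(0,T)\times(-\ell_\ep/2,\ell_\ep/2)$ is bounded. Hence $\mathcal C$ has finite mass. A finite measure that is invariant under translations in $x\in\R$ vanishes, so $\mathcal C=0$.

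\subsection{Conclusion of the proof of Theorem \ref{TH2}}

For $0\le\chi\in C_c((0,T)\times\R)$, we have
\[
\iint\chi\av{|\Pi_\ep-\Pi|}=\iint\chi\,(\bar\Pi_\ep-\Pi)+2\iint\chi\av{(\Pi-\Pi_\ep)_+}.
\]
The first term on the right tends to zero because $\mathcal C=0$. The second tends to zero by dominated convergence. Since \eqref{local} is uniform in time, we conclude that
\begin{equation}\label{fluxconv}
\int_0^T\!\!\int_K\av{|\Pi_\ep-\Pi|}\dx\dt\to0 .
\end{equation}
In particular $\vr_\ep^\gamma$ and $\vr_\ep u_{\ep,1}^2$ are equi-integrable. Vitali's theorem gives $\vr_\ep\to\rho$ in $L^\gamma$. It also gives $\sqrt{\vr_\ep}\,u_{\ep,1}\to m/\sqrt\rho$ in $L^2$ on $\{\rho>0\}$. On $\{\rho=0\}$, the same convergence follows directly from \eqref{fluxconv}. This proves \eqref{conv2}.

We now pass to the limit in \eqref{rei}. The terms containing $\bar S_\ep$ and $\ep U_\ep''$ contribute $O(\sqrt\ep)$, by \eqref{coerc}, \eqref{Sbound} and \eqref{global}. On $[\ell_\ep/4,3\ell_\ep/4]$, the derivatives $r_\ep'$ and $U_\ep'$ are $O(1/\ell_\ep)$. By \eqref{coerc}, this interval contributes at most
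\[
C\int_0^T\big(\ell_\ep^{-1/2}\E_\ep^{1/2}+\ell_\ep^{-1}\E_\ep\big)\dt\to0 .
\]
On the rest of the period, the remainder $\mathcal R$ is supported in $[-1,1]$. There $(\bar\vr_\ep,\bar m_\ep,\bar e_\ep)\to(\rho,m,e)$ in $L^1$, by \eqref{conv}, \eqref{Pie} and \eqref{fluxconv}. Combining these limits with \eqref{lsc} yields \eqref{limitrel}. \qed

\section{Concluding remarks}\label{s:concl}

The proofs use the transverse variables one at a time. They apply without change in a two-dimensional channel. For $\gamma=2$, they derive the one-dimensional Saint-Venant equations from the two-dimensional viscous shallow water system.

Some restriction on the width is necessary. The shear flow
\[
\vr=1,\qquad\vu=e^{-4\pi^2\ep t/L_\ep^2}\sin(2\pi x_2/L_\ep)\,\ve
\]
solves \eqref{NS} and satisfies \eqref{data} in setting (P). It violates \eqref{conv} unless $L_\ep^2/\ep\to0$. We do not treat the intermediate range $\ep\ll L_\ep\ll\sqrt\ep$. There Lemma \ref{fluct} still holds, but the bound \eqref{fbound} is no longer uniform.

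The condition $\gamma<3$ enters through the boundedness and the H\"older continuity of the kernel $\omega$. Channels with curved walls, and constant viscosity coefficients, are also outside the scope of the argument, which depends on the $\kappa$-entropy inequality.

Finally, the limit satisfies a global energy inequality, as in \cite{CW}, and has finite entropy production. We do not prove the local energy inequality, nor uniqueness of the limit.

\appendix
\section{Proof of the chain rule}

We prove Lemma \ref{chain}. The viscosity $\ep$ and the solution are fixed, and constants may depend on them. The idea is to apply the chain rule to a truncated velocity, for which the convective term is an integrable function, and then to remove the truncation.

\medskip\noindent\emph{Step 1: truncation.} Let $\varphi_N(\vu)=u_1\chi(\vu/N)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin. Then
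\[
|\varphi_N|\le CN,\qquad|\nabla\varphi_N|\le C,\qquad|\nabla^2\varphi_N|\le C/N .
\]
Set $z=\varphi_N(\vu)$ and $y=\vr z$. By Lemma \ref{lines},
\[
\nabla y=z\nabla\vr+\vr\nabla z,\qquad\Div(z\vm)=z\Div\vm+\vm\cdot\nabla z ,
\]
and these functions are integrable in $(t,x,x')$. So are $\Div\vm$ and $\nabla p(\vr)=\frac2\gamma\vr^{\gamma/2}\nabla\vr^{\gamma/2}$. The continuity equation and \eqref{renorm} become
\[
\p_t\vr=-\Div\vm,\qquad\p_ty=a+\Div(\sqrt\vr\,\mathbf F)+\mathcal M_N ,
\]
where the measure $\mathcal M_N$ has total variation at most $C/N$, and
\[
a=-z\Div\vm-\vm\cdot\nabla z-\nabla\varphi_N(\vu)\cdot\nabla p\in L^1,\qquad\mathbf F=2\ep\sqrt\vr\,\bd\vu\,\nabla\varphi_N(\vu)\in L^2 .
\]
The functions $\Div\vm$, $a$ and $\mathbf F$ vanish a.e.\ on $\{\vr=0\}$.

\medskip\noindent\emph{Step 2: mollification.} Let $f^\delta$ denote the space-time mollification of $f$ by a standard nonnegative kernel. We work on compact subsets of $(0,T)\times\Omega_\ep$. Put
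\[
\vr_\delta=\vr^\delta+\delta,\qquad R_\delta=R(\vr_\delta),\qquad z_\delta=y^\delta/\vr_\delta ,
\]
so that $|z_\delta|\le CN$. With $g$ evaluated at $(R_\delta,z_\delta)$, the classical chain rule gives
\begin{equation}\label{moll}
\begin{aligned}
\p_t(\vr_\delta g)={}&-(g+\theta R_\delta g_R-z_\delta g_u)(\Div\vm)^\delta+g_ua^\delta+g_u\mathcal M_N^\delta\\
&+\Div\big(g_u(\sqrt\vr\,\mathbf F)^\delta\big)-(\sqrt\vr\,\mathbf F)^\delta\cdot\nabla g_u .
\end{aligned}
\end{equation}
By \eqref{gbounds}, the coefficients $g$, $R_\delta g_R$, $z_\delta g_u$ and $g_u$ are bounded for fixed $N$. They converge a.e.\ on $\{\vr>0\}$ as $\delta\to0$. The factors $\vr_\delta$, $(\Div\vm)^\delta$, $a^\delta$ and $(\sqrt\vr\,\mathbf F)^\delta$ converge in $L^1$ to functions that vanish on the vacuum. The corresponding products therefore converge in $L^1$. Also, $\|g_u\mathcal M_N^\delta\|_{L^1}\le C/N$.

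It remains to treat the last term of \eqref{moll}. Let $Y=|\nabla\sqrt\vr|+|\mathbb G|\in L^2$, so that $|\nabla\vr|+|\nabla y|\le C_N\sqrt\vr\,Y$. The Cauchy--Schwarz inequality and \eqref{gbounds} give
\[
|(\sqrt\vr\,\mathbf F)^\delta|\le\vr_\delta^{1/2}\big((|\mathbf F|^2)^\delta\big)^{1/2},\qquad
|\nabla g_u|\le C_N\frac{|\nabla\vr^\delta|+|\nabla y^\delta|}{\vr_\delta}\le C_N\vr_\delta^{-1/2}\big((Y^2)^\delta\big)^{1/2}.
\]
The powers of $\vr_\delta$ cancel in the product. The last term of \eqref{moll} is thus dominated by $C_N\big((|\mathbf F|^2)^\delta(Y^2)^\delta\big)^{1/2}$. This majorant converges in $L^1$ and a.e.\ to $C_N|\mathbf F|Y$, which vanishes on the vacuum. On $\{\vr>0\}$ the term itself converges almost everywhere. By generalized dominated convergence, it converges in $L^1$.

In the limit, the two terms $zg_u\Div\vm$ cancel. With $g$ now evaluated at $(R,z)$, we obtain
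\begin{equation}\label{truncated}
\begin{aligned}
&\p_t(\vr g)+(g+\theta Rg_R)\Div\vm+g_u\big(\vm\cdot\nabla z+\nabla\varphi_N(\vu)\cdot\nabla p\big)\\
&\qquad=\Div(g_u\sqrt\vr\,\mathbf F)-\sqrt\vr\,\mathbf F\cdot(g_{uR}\nabla R+g_{uu}\nabla z)+\widetilde{\mathcal M}_N ,
\end{aligned}
\end{equation}
where $\widetilde{\mathcal M}_N$ has total variation at most $C/N$.

\medskip\noindent\emph{Step 3: removal of the truncation.} As $N\to\infty$, we have $z\to u_1$ pointwise and $\nabla\varphi_N(\vu)\to\ve$ boundedly. All coefficients in \eqref{truncated} are bounded independently of $N$, by \eqref{gbounds}. Dominated convergence gives, with $g$ evaluated at $(R,u_1)$,
\begin{equation}\label{untruncated}
\p_t(\vr g)+(g+\theta Rg_R)\Div\vm+g_u(\vm\cdot\nabla u_1+\p_1p)=2\ep\Div(\vr g_u\bd\vu\,\ve)-2\ep\vr\,\bd\vu\,\ve\cdot\nabla g_u .
\end{equation}

\medskip\noindent\emph{Step 4: conservation form.} Lemma \ref{lines} and the identity $\vr\nabla R=\theta R\nabla\vr$ give
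\[
\Div(g\vm)=g\Div\vm+g_u\,\vm\cdot\nabla u_1+g_R\,\vm\cdot\nabla R,\qquad
\theta Rg_R\Div\vm=\pi\Div\vu+g_R\,\vm\cdot\nabla R .
\]
The left-hand side of \eqref{untruncated} therefore equals $\p_t(\vr g)+\Div(g\vm)+\pi\Div\vu+g_u\p_1p$. Regard $J$ as a function of $(\rho,u)$. Then $J_u=\pi$, and by \eqref{ibp},
\[
J_\rho=(1+\theta)\rho^\theta\int s\,\psi(u+Rs)\,\omega\ds+\rho^{2\theta}\int s^2\psi'(u+Rs)\,\omega\ds=p'(\rho)\,g_u .
\]
The formal gradient of $J$ is bounded by $C(\vr^{\gamma/2}|\mathbb G|+|\nabla p|)$, which is integrable. Lemma \ref{lines} then gives $\p_1J=\pi\,\p_1u_1+g_u\p_1p$, and \eqref{balance3d} follows. \qed

\end{document}
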